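\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\arabic*)}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linktocpage=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\FDT}{\mathrm{FDT}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\rk}{rk}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
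\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\pagestyle{plain}
\title{Resolutions and optimal presentations of quasicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry showed that a category with a convergent rewrite system can be built, as a weak $(\infty,1)$-category, from cells indexed by critical branchings. We remove the rewriting hypothesis and characterize the families of cells from which an arbitrary category can be built: they are exactly the generators of its strict polygraphic resolutions. From dimension $4$ on, the boundary maps are determined by a linear differential, which we compute for the presentations coming from rewriting. Every free resolution of the constant natural system is realized from dimension $5$ on, and a finite poset shows that this range is optimal. For Noetherian categories with finite spaces of factorizations we find the least possible number of cells over each arrow, in each dimension. Applications include minimal presentations of Artin monoids and analogues for categories of the theorems of Wall and Eilenberg--Ganea.
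\end{abstract}

\tableofcontents

\section{Introduction}

When a monoid is presented by a convergent rewrite system, the Anick-Groves-Squier theorem describes its higher syzygies in terms of overlaps between the rules. Brown \cite{Brown} gave a geometric proof by collapsing the nerve, and Henry \cite{Henry} recently showed that this collapse also yields a presentation in the sense of $\infty$-categories.

Let us call \emph{cell presentation} of a category $\Ccal$ a sequence of $\infty$-categories $\varnothing=X_{-1}\to X_0\to X_1\to\cdots$ with colimit $\Ccal$, together with pushout squares of $\infty$-categories
\[\begin{tikzcd}
C_n\times\partial\Delta[n] \ar[r]\ar[d] & C_n\times\Delta[n]\ar[d]\\
X_{n-1}\ar[r] & X_n .
\end{tikzcd}\]
The elements of the set $C_n$ are the \emph{$n$-cells}, and the left vertical map gives their \emph{boundary maps}. The \emph{weight} of an $n$-cell is the image in $\Ccal$ of its edge $0\to n$. After replacing $\Ccal$ by an equivalent category we can assume that $C_0=\Ob\Ccal$, and we do so unless we say otherwise.

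Theorem 1.1 of \cite{Henry} states that if $\Ccal$ is presented by a convergent rewrite system, then it has a cell presentation whose $n$-cells are certain critical $(n-1)$-branchings. This leaves three questions. What can replace convergence? How small can the sets $C_n$ be? And what are the boundary maps? The last one is singled out in \cite{Henry} as an important problem.

Our main theorem gives a necessary and sufficient condition, for every category. It involves free resolutions of the constant natural system $\Zb$, that is, bimodule resolutions of $\Zb\Ccal$ graded by the arrows of $\Ccal$. It also involves the polygraphic resolutions of Guiraud and Malbos \cite{GM}, which are the analogue of cell presentations for \emph{strict} $(\infty,1)$-categories. All these notions are recalled below.

\begin{theorem}\label{th:main}
Let $\Ccal$ be any category, let $C_0=\Ob\Ccal$, and let $C_1,C_2,\dots$ be sets. The following are equivalent:
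\begin{enumerate}
\item $\Ccal$ has a cell presentation whose set of $n$-cells is $C_n$ for all $n$.
\item $\Ccal$ has a polygraphic resolution whose set of $n$-generators is $C_n$ for all $n$.
\item There is a free resolution $F$ of $\Zb$, with $F_n$ free on $C_n$ for all $n$, whose part of degree $\leqslant3$ is the linearization of a coherent presentation of $\Ccal$.
\end{enumerate}
Moreover, given a coherent presentation and a resolution $F$ as in $(3)$, there is a cell presentation that extends the former and has linearization $F$, and it is unique up to equivalence. For $n\geqslant 4$, the boundary map of an $n$-cell $c$ is determined up to homotopy by the element $d[c]$ of $F_{n-1}$.
\end{theorem}

A convergent rewrite system gives a polygraphic resolution generated by critical branchings \cite[Theorem 4.5.3]{GM}, so the existence of a cell presentation by critical branchings is a special case.

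One would like to drop the condition on low degrees in (3), and realize every free resolution. This is not possible, and the next theorem gives the exact range in which it can be done.

\begin{theorem}\label{th:range}
Let $\Ccal$ be any category and $F$ any free resolution of $\Zb$, with $F_n$ free on $B_n$. Then $\Ccal$ has a cell presentation with $C_n=B_n$ for all $n\geqslant5$.

The bound $5$ is optimal: there is a finite poset which has a finite free resolution of length $3$, but all of whose cell presentations have a $4$-cell.
\end{theorem}

It follows that the least dimension of a cell presentation of $\Ccal$ lies between the Baues-Wirsching dimension $\cd\Ccal$ and $\max(4,\cd\Ccal)$. It also follows that $\Ccal$ has a presentation with finitely many cells in each dimension if and only if it has finite derivation type and is of type $\FP_\infty$.

Finally, we find the optimal number of cells when $\Ccal$ is \emph{Noetherian}, meaning that proper divisibility of arrows is well-founded. This includes finite posets and monoids with a homogeneous presentation. For a non-identity arrow $f$, let $\Fact(f)$ be the space of factorizations of $f$ into at least two non-identity arrows. We write $\gen H$ for the least number of generators of an abelian group $H$, $\tor H$ for that of its torsion subgroup, and $\nr G$ for the least number of normal generators of a group $G$. The related invariant $\delta(G)$ is defined in Notation \ref{not:delta}.

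\begin{theorem}\label{th:optimal}
Let $\Ccal$ be a Noetherian category in which each $\Fact(f)$ has the homotopy type of a finite complex. Let $m_n(f)$ be the least number of $n$-cells of weight $f$ in a cell presentation of $\Ccal$. If $\Fact(f)$ is empty, then $m_1(f)=1$ and $m_n(f)=0$ for $n\geqslant2$. Otherwise, let $r$ be the number of components of $\Fact(f)$, $G_f$ the free product of their fundamental groups, and $H_k=H_k(\Fact(f);\Zb)$. Then
\begin{gather*}
m_1(f)=0,\quad m_2(f)=r-1,\quad m_3(f)=\nr G_f,\quad m_4(f)=\gen H_2+\delta(G_f),\\
m_n(f)=\gen H_{n-2}+\tor H_{n-3}\qquad(n\geqslant5).
\end{gather*}
A single presentation attains these minima for all $f$ and all $n\neq4$. If $\nr G_f=\gen G_f^{\ab}$ for all $f$, then $\delta(G_f)=\tor H_1$ and a single presentation attains all of them.
\end{theorem}

The proofs are organized as follows:
\begin{enumerate}
\item Proposition \ref{prop:hurewicz} computes the first non-trivial homology of the mapping spaces of a partial presentation from its linearization.
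\item Theorem \ref{th:realize} deduces the equivalence of (1) and (3) in Theorem \ref{th:main}, with uniqueness. Condition (2) is treated in Section \ref{sec:strict}.
\item Theorem \ref{th:range} is Proposition \ref{prop:stable} together with Example \ref{ex:poset}.
\item Theorem \ref{th:optimal} is deduced from Theorem \ref{th:noeth}, which needs no finiteness hypothesis.
\end{enumerate}

\bigskip

The general strategy is that of Eilenberg and Ganea \cite{EG} and Wall \cite{Wall} for spaces. Natural systems are known to control the obstruction theory of $\infty$-categories, by work of Dwyer, Kan and Smith \cite{DKS} and of Harpaz, Nuiten and Prasma \cite{HNP}. The latter identify the cotangent complex with a constant functor on the twisted arrow category and give a Hurewicz principle for detecting equivalences. Proposition \ref{prop:hurewicz} is an explicit statement of this kind, and its first case is the known computation of $H_1$ of the Squier complex \cite{KO}. Higher Squier complexes and their finiteness properties are studied in \cite{MPP,Pasku}, equivariant classifying spaces of monoids in \cite{GS}, and a Whitehead theorem for strictification in \cite{Strong}. The homological part of Theorem \ref{th:optimal} is close to the description of resolutions of incidence algebras by intervals \cite{Cibils}, and to the use of splitting complexes to count $E_1$-cells by Galatius, Kupers and Randal-Williams \cite{GKRW}. What we add is the realization of strict and linear resolutions by weak presentations, its exact range, and the exact counts, including the non-abelian dimensions $3$ and $4$.

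\bigskip

The last three sections contain applications. In Section \ref{sec:examples} we show that an Artin monoid has a minimal presentation with one $n$-cell for each finite standard parabolic subgroup of rank $n$. In Section \ref{sec:rewriting} we give a recursive formula that determines the boundary maps of Henry's presentations up to homotopy in all dimensions $\geqslant4$. Section \ref{sec:finite} treats finiteness and dimension, and states what remains open.

\section{Cellular categories}

We work with topological categories, where boundary maps become maps of spheres into mapping spaces.

\begin{notation}
Categories are small, and composition is written in diagrammatic order: $fg$ is $f$ followed by $g$. Spaces are compactly generated and weak Hausdorff. Connected spaces are non-empty, and $S^{-1}=\varnothing$. For a space $K$, let $U(K)$ be the topological category with objects $0,1$ whose only non-identity arrows form the space $K$, from $0$ to $1$.
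\end{notation}

Topological categories form a model category in which all objects are fibrant, the weak equivalences are the Dwyer-Kan equivalences, and the generating cofibrations are $\varnothing\to *$ and $U(S^{k-1})\to U(D^k)$ \cite{Amrani}. The realization $\Cf$ of the rigidification functor of \cite[Section 1.1.5]{HTT} is a left Quillen equivalence from the Joyal model structure to this one. All our pushouts will be pushouts of cofibrant objects along cofibrations, hence homotopy pushouts.

\begin{definition}
A \emph{cellular category} is a topological category $X=\bigcup X_n$ in which $X_0$ is a set of objects, and $X_n$ is obtained from $X_{n-1}$ by attaching copies of $U(S^{n-2})\to U(D^{n-1})$ along maps
\[\varphi_c:S^{n-2}\to X_{n-1}(a,b),\qquad c\in C_n,\]
with image in the $(n-2)$-skeleton. We call $c$ an \emph{$n$-generator}, of \emph{degree} $|c|=n-1$.
\end{definition}

The skeleta in this definition refer to the following CW-structure, which goes back to \cite{AH}. By the usual description of these pushouts (see \cite{Amrani}), an arrow of $X$ is uniquely a composite of interior points of the discs $D^{|c|}$. So $X(a,b)$ is a CW-complex with one cell $D^{|c_1|}\times\dots\times D^{|c_m|}$ for each word $c_1\cdots c_m$ of composable generators from $a$ to $b$. Its $k$-skeleton lies in $X_{k+1}(a,b)$. The cellular chains form a dg-category $A(X)$, with the words as a basis and concatenation as composition. The generators can be attached in any order in which each $\varphi_c$ lands in the part already built. A functor is \emph{cellular} if it preserves the skeleta of the mapping spaces.

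\begin{definition}
A cellular category \emph{over $\Ccal$} is one equipped with a functor $X\to\Ccal$ which is the identity on objects. The image $\bar w$ of a word $w$ is its \emph{weight}. The \emph{fiber} $X[f]$ over an arrow $f$ is the subcomplex of words of weight $f$. We say that $X$ is a \emph{cellular resolution} of $\Ccal$ if all its fibers are contractible.
\end{definition}

\begin{lemma}\label{lem:models}
Up to equivalence, the cell presentations of $\Ccal$ are the sequences $(X_n)$ coming from cellular resolutions of $\Ccal$, with $n$-cells corresponding to $n$-generators.
\end{lemma}

\begin{proof}
For $n\geqslant1$, the categories $\Cf\partial\Delta[n]$ and $\Cf\Delta[n]$ differ only in the mapping space from $0$ to $n$, which is $\partial I^{n-1}$ for the first and the cube $I^{n-1}$ for the second. So attaching $\Delta[n]$ along a functor from $\Cf\partial\Delta[n]$ is the same as attaching $U(D^{n-1})$ along its restriction to $\partial I^{n-1}$. Every boundary map is represented by such a functor, because all objects are fibrant. We can make it cellular by a homotopy, which does not change the homotopy pushout. By induction, every cell presentation comes from a cellular category.

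For the converse it is enough to find, for $n\geqslant2$, a functor $\Cf\partial\Delta[n]\to U(S^{n-2})$ inducing a homotopy equivalence $\partial I^{n-1}\to S^{n-2}$. On the horn, take the composite $\Cf\Lambda^1[n]\to[n]\to[1]\to U(S^{n-2})$, which sends only the object $n$ to $1$ and uses the base point of the sphere. The missing face adds one generator $I^{n-2}$ from $0$ to $n$, which we send to $I^{n-2}/\partial I^{n-2}\cong S^{n-2}$. The resulting map on $\partial I^{n-1}$ collapses a contractible open box, so it is a homotopy equivalence.

Finally, $X\to\Ccal$ is a weak equivalence exactly when its fibers are contractible.
\end{proof}

\begin{definition}
A \emph{coherent presentation} of $\Ccal$ is a cellular category $X=X_3$ over $\Ccal$ whose fibers are simply connected.
\end{definition}

This is the usual notion \cite{SOK,GM}. Indeed, $X_1$ is the free category on a graph and the $2$-generators are relations, so the fibers are connected exactly when these present $\Ccal$. The $2$-skeleta of the mapping spaces of $X_2$ form the Squier complex, whose fundamental groupoids are the hom-groupoids of the free $(2,1)$-category on the presentation. So the $3$-generators are attached along pairs of parallel $2$-cells, and simple connectivity says that they form a homotopy basis. Every presentation extends to a coherent one, by attaching a $3$-generator along each edge loop.

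\section{The linearization of a cellular category}

\begin{definition}[\cite{BW}]
A \emph{natural system} $M$ on $\Ccal$ consists of abelian groups $M(f)$, one for each arrow, and homomorphisms $M(f)\to M(ufv)$, $m\mapsto umv$, which are associative and unital in $u$ and $v$.

Given a set $B$ whose elements $b$ have weights $\bar b\in\Ccal$, the \emph{free} natural system on $B$ has in weight $f$ the basis of symbols $u[b]v$ with $u\bar bv=f$. The constant natural system is denoted by $\Zb$, and its projective dimension by $\cd\Ccal$.
\end{definition}

Let $\Lambda=\Zb\Ccal$ be the linear category spanned by $\Ccal$. Graded by weight, it is the natural system $\Zb$. Unadorned tensor products are taken over the set of objects. Thus $\Lambda\otimes\Lambda$ is the free natural system on $\Ob\Ccal$, with identity weights.

Fix a cellular category $X$ over $\Ccal$ and put $A=A(X)$. Let $\epsilon:A\to\Lambda$ send words of degree $0$ to their weight and all other words to $0$. Consider the dg $(\Lambda,A)$-bimodule
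\[\Omega=\ker\big(\Lambda\otimes A\to\Lambda,\ u\otimes w\mapsto u\,\epsilon(w)\big)\]
and the chain map $\theta:A\to\Omega$ given by $\theta(w)=\epsilon(w)\otimes1-1\otimes w$. It satisfies $\theta(ww')=\theta(w)w'+\epsilon(w)\theta(w')$.

\begin{lemma}\label{lem:free}
The elements $u\theta(c)w$, with $u$ an arrow of $\Ccal$, $c$ a generator and $w$ a word, form a basis of $\Omega$. In particular $\Omega$ is free as a graded right $A$-module.
\end{lemma}

\begin{proof}
We have $u\theta(c)w=u\epsilon(c)\otimes w-u\otimes cw$. By induction on the length of words, these elements together with the $u\otimes1$ form a basis of $\Lambda\otimes A$. The former lie in $\Omega$, and the latter map to a basis of $\Lambda$.
\end{proof}

\begin{construction}\label{cstr:lin}
The \emph{linearization} of $X$ is the augmented complex of natural systems $F(X)\to\Zb$ with
\[F_0(X)=\Lambda\otimes\Lambda,\qquad F_n(X)=(\Omega\otimes_A\Lambda)_{n-1}\quad(n\geqslant1),\]
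where $F_1\to F_0$ is induced by $\Omega\subset\Lambda\otimes A$. The map $\theta$ induces maps $\lambda:A_k\to F_{k+1}(X)$ commuting with the differentials. By Lemma \ref{lem:free}, $F_n(X)$ is free on $C_n$, with $[c]=\lambda(c)$. Explicitly,
\[d[x]=\bar x\otimes1-1\otimes\bar x\quad(x\in C_1),\qquad d[c]=\lambda(\partial c)\quad(c\in C_n,\ n\geqslant2),\]
\[\lambda(c_1\cdots c_m)=\sum_i\epsilon(c_1\cdots c_{i-1})\,[c_i]\,\epsilon(c_{i+1}\cdots c_m).\]
So $\lambda$ is the Fox derivative in degree $0$. In positive degree it kills the words with several letters of positive degree, and sends any other word $ucv$, with $|c|>0$, to $\bar u[c]\bar v$.

The complex $F(X_n)$ is the part of $F(X)$ of degree $\leqslant n$. Both $F$ and $\lambda$ are natural for cellular functors over $\Ccal$.
\end{construction}

\begin{prop}\label{prop:hurewicz}
Let $k\geqslant1$. Assume that all fibers of $X$ are connected and have $H_i=0$ for $0<i<k$. Then $F_{k+1}(X)\to\dots\to F_0(X)\to\Zb\to0$ is exact, and $\lambda$ induces isomorphisms
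\[H_k(X[f])\cong H_{k+1}(F(X))(f).\]
\end{prop}

\begin{proof}
All maps below preserve weights. By assumption $H_0(A)=\Lambda$. Put $H=H_k(A)$ and $J=\ker\epsilon$. Then $H_i(J)=0$ for $i<k$, and $H_k(J)=H$. From the definition of $\Omega$ we get
\[H_0(\Omega)=\ker(\Lambda\otimes\Lambda\to\Lambda),\qquad H_i(\Omega)=\Lambda\otimes H_i(A)\quad(i>0).\]
By Lemma \ref{lem:free} we have an exact sequence of complexes
\[0\to\Omega\otimes_AJ\to\Omega\to\Omega\otimes_A\Lambda\to0.\]

Filter $\Omega$ by the right submodules generated by the $u\theta(c)$ with $|c|\leqslant p$. These are subcomplexes, since the differential lowers degrees. The $p$-th quotient of the induced filtration of $\Omega\otimes_AJ$ is a direct sum of complexes $J(a,b)$ shifted up by $p$. It follows that $H_i(\Omega\otimes_AJ)=0$ for $i<k$, and that $H_k(\Omega\otimes_AJ)$ is spanned by the classes of the $u\theta(x)\otimes z$, with $x\in C_1$ and $z$ a $k$-cycle.

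The long exact sequence now gives $H_i(\Omega\otimes_A\Lambda)=H_i(\Omega)$ for $i<k$, which is the exactness claim. It also shows that $H_k(\Omega\otimes_A\Lambda)$ is the quotient of $\Lambda\otimes H$ by the elements $u\bar x\otimes z-u\otimes\bar xz$. As $C_1$ generates $\Ccal$, this quotient is $\Lambda\otimes_\Lambda H=H$. Under this identification $\lambda$ is multiplication by $-1$, since $\theta(z)=-1\otimes z$.
\end{proof}

Induction on $k$ gives:

\begin{cor}\label{cor:acyclic}
If the fibers of $X$ are connected, then they are acyclic if and only if $F(X)$ is a resolution of $\Zb$. Hence $X$ is a cellular resolution if and only if $X_3$ is a coherent presentation and $F(X)$ is a resolution of $\Zb$.
\end{cor}

\section{Realizing a resolution}

Corollary \ref{cor:acyclic} and Lemma \ref{lem:models} prove $(1)\Rightarrow(3)$ in Theorem \ref{th:main}. We now prove the converse and the uniqueness statement.

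\begin{theorem}\label{th:realize}
Let $P$ be a coherent presentation of $\Ccal$, and let $F$ be a free resolution of $\Zb$, with bases $C_n$, which agrees with $F(P)$ in degrees $\leqslant3$.
\begin{enumerate}
\item There is a cellular resolution $X$ with $X_3=P$ and $F(X)=F$.
\item For any such $X$ and any $n\geqslant4$, the map sending $\varphi$ to $\lambda(\varphi_*[S^{n-2}])$ is a bijection from the set of homotopy classes of maps $S^{n-2}\to X_{n-1}[f]$ to $\ker(d:F_{n-1}(f)\to F_{n-2}(f))$. It sends $\varphi_c$ to $d[c]$.
\item If $X'$ is another such resolution, the identity of $P$ extends to a functor $X\to X'$ over $\Ccal$ which restricts to weak equivalences $X_n\to X'_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n\geqslant4$, and suppose that $X_{n-1}$ extends $P$ and has linearization $F_{\leqslant n-1}$. Its fibers have the same $2$-skeleta as those of $P$, so they are simply connected. Since $F_{\leqslant n-1}$ is exact in degrees $\leqslant n-2$, Proposition \ref{prop:hurewicz} applied for $k=1,\dots,n-2$ shows that they are $(n-3)$-connected, and that
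\[\pi_{n-2}(X_{n-1}[f])\cong H_{n-2}(X_{n-1}[f])\cong\ker\big(F_{n-1}(f)\to F_{n-2}(f)\big).\]
Free and based homotopy classes agree in a simply connected space, so this proves (2).

For each $c\in C_n$, choose a cellular map $\varphi_c:S^{n-2}\to X_{n-1}[\bar c]$ corresponding to $d[c]$, and attach a generator along it. The result $X_n$ has linearization $F_{\leqslant n}$. By Corollary \ref{cor:acyclic} the union $X$ is a cellular resolution, which proves (1).

For (3), suppose that we have a cellular weak equivalence $g:X_{n-1}\to X'_{n-1}$ over $\Ccal$ with $F(g)$ the identity. By (2), $g\circ\varphi_c$ and $\varphi'_c$ are homotopic. Choose a cellular homotopy, and extend $g$ by sending the disc of $c$ to the disc of $c$ in $X'$ with this homotopy added as a collar. The extension is cellular, and it is a weak equivalence because it compares two homotopy pushouts along homotopic maps. On chains it sends $c$ to $c$ plus a chain of degree $n-1$ in $X'_{n-1}$. This chain is killed by $\lambda$, since $F_n(X'_{n-1})=0$. So $F(g)$ is again the identity, and the induction continues.
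\end{proof}

An arbitrary resolution can be put in the form required above by changing it in degrees $\leqslant4$. This proves the first half of Theorem \ref{th:range}:

\begin{prop}\label{prop:stable}
Let $P$ be a coherent presentation of $\Ccal$ with generators $P_0,\dots,P_3$, and let $F$ be any free resolution of $\Zb$, with bases $B_n$. Then $\Ccal$ has a cell presentation with $C_n=P_n$ for $n\leqslant2$, with $C_n=B_n$ for $n\geqslant5$, and with
\[C_3=P_3\sqcup B_3\sqcup P_2\sqcup B_1\sqcup P_0,\qquad C_4=B_4\sqcup P_3\sqcup B_2\sqcup P_1\sqcup B_0.\]
\end{prop}

\begin{proof}
Let $K$ and $K'$ be the kernels of the differentials on $F_3(P)$ and $F_3$. Let $E$ be free on $B_3\sqcup P_2\sqcup B_1\sqcup P_0$, and let $E'$ be free on $P_3\sqcup B_2\sqcup P_1\sqcup B_0$. By Proposition \ref{prop:hurewicz}, $F(P)$ is exact in degrees $\leqslant2$. So the generalized Schanuel lemma \cite[Section VIII.4]{BrownBook} gives $K\oplus E\cong K'\oplus E'$.

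For each basis element of $E$, add to $P$ a $3$-generator of the same weight, attached along a constant loop. We get a coherent presentation $P'$ for which the kernel of the differential on $F_3(P')$ is $K\oplus E$. Hence
\[\cdots\to F_6\to F_5\to F_4\oplus E'\to F_3(P')\to\dots\to F_0(P')\]
is a free resolution of $\Zb$, where $F_4\oplus E'$ maps onto $K'\oplus E'\cong K\oplus E$. We conclude by Theorem \ref{th:realize}.
\end{proof}

\section{Relation between cell presentations and polygraphic resolutions}
\label{sec:strict}

We recall what we need from \cite{GM}. An $(n,1)$-polygraph $P$, with $n\geqslant2$, consists of a presentation $(P_0,P_1,P_2)$ and, for $2\leqslant k<n$, a set $P_{k+1}$ of generators attached to pairs of parallel $k$-cells of $P_k^\top$. Here $P_k^\top$ is the free strict $k$-category on the preceding generators in which cells of dimension $\geqslant2$ are invertible. The set $P_{k+1}$ is a \emph{homotopy basis} if any two parallel $k$-cells become equal once the source and target of each of its elements are identified. The polygraph is \emph{acyclic} if each of $P_3,\dots,P_n$ is a homotopy basis. A \emph{polygraphic resolution} of $\Ccal$ is an acyclic $(\infty,1)$-polygraph presenting $\Ccal$.

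Let $F_k(P)$ be the free natural system on $P_k$. The bracket extends from generators to all $k$-cells, sending identities to $0$ and inverses to opposites, by
\[[a\star_0b]=[a]\bar b+\bar a[b],\qquad [a\star_ib]=[a]+[b]\quad(i\geqslant1).\]
The differential is $d[c]=[s(c)]-[t(c)]$ in degrees $\geqslant2$, and is as in Construction \ref{cstr:lin} in degree $1$. In degrees $\leqslant3$ this is our linearization, once discs are oriented so that their boundary is source minus target. We will use:

\begin{theorem}[{Guiraud and Malbos \cite[Theorem 5.4.3]{GM}}]\label{th:GM}
If $P$ is a polygraphic resolution of $\Ccal$, then $F(P)$ is a free resolution of $\Zb$.
\end{theorem}

This is $(2)\Rightarrow(3)$ in Theorem \ref{th:main}. For the converse we need a strict counterpart of Theorem \ref{th:realize}(2).

\begin{lemma}\label{lem:strict}
Let $n\geqslant3$, let $P$ be an acyclic $(n,1)$-polygraph presenting $\Ccal$, and let $K$ be the kernel of $F_n(P)\to F_{n-1}(P)$. Every element of $K(f)$ is of the form $[a]-[b]$ for parallel $n$-cells $a,b$ of weight $f$. If the elements $[a]-[b]$ associated with a set of such pairs generate $K$, then this set is a homotopy basis.
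\end{lemma}

\begin{proof}
The cells of $P_n^\top$ of weight $f$ form a strict $(n-1)$-groupoid, whose objects are the paths representing $f$. For such a path $u$, let $\pi(u)$ be the group of $n$-cells whose source and target are the iterated identity of $u$. It is abelian, since $n-1\geqslant2$. Conjugation by a $2$-cell $u\Rightarrow u'$ gives an isomorphism $\pi(u)\cong\pi(u')$. Any two such $2$-cells are related by a $3$-cell, so by the exchange law they give the same isomorphism. We thus obtain a group $\pi(f)$. By the exchange law again, whiskering makes $\pi$ a natural system.

The group $\pi(f)$ acts by $\star_1$-composition on the $n$-cells of weight $f$. This action is simply transitive on each class of parallel cells, because cells have $\star_1$-inverses. For parallel $a,b$, let $a-b\in\pi(f)$ be the element taking $b$ to $a$. The exchange law gives
\begin{equation}\label{eq:diff}
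(a\star_ia')-(b\star_ib')=\begin{cases}(a-b)\,\bar a'+\bar a\,(a'-b')&\text{if }i=0,\\(a-b)+(a'-b')&\text{if }1\leqslant i<n.\end{cases}
\end{equation}
The bracket defines a morphism $\psi:\pi\to F_n(P)$ with $\psi(a-b)=[a]-[b]$. We claim that $\psi$ is an isomorphism onto $K$.

Extend $P$ to a polygraphic resolution $P'$ by taking all parallel pairs as generators in each higher dimension. Define $\phi:F_{n+1}(P')\to\pi$ on generators by $\phi[c]=s(c)-t(c)$. Then $\phi$ is surjective and $\psi\circ\phi=d$. We have $\phi[e]=s(e)-t(e)$ for every $(n+1)$-cell $e$: this identity holds for generators and identities, and it is preserved by inverses, by $\star_n$, and, thanks to \eqref{eq:diff}, by the other compositions. Parallel $(n+1)$-cells have the same source and the same target, so $\phi$ vanishes on the image of $F_{n+2}(P')$. By Theorem \ref{th:GM}, this image is the kernel of $\psi\circ\phi$, and the image of $\psi\circ\phi$ is $K$. As $\phi$ is surjective, the claim follows.

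This proves the first assertion. For the second, the elements of $\pi$ that become identities in the quotient by the given pairs form a sub-natural system. It contains the differences $a-b$ of these pairs, so it is all of $\pi$. Hence all parallel $n$-cells are identified.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Assume (3). The coherent presentation gives an acyclic $(3,1)$-polygraph. Suppose that we have extended it to an acyclic $(n,1)$-polygraph with complex $F_{\leqslant n}$. By Lemma \ref{lem:strict} we can choose, for each $c\in C_{n+1}$, parallel $n$-cells with $[s(c)]-[t(c)]=d[c]$. Since $F$ is exact, the same lemma shows that these form a homotopy basis. By induction we obtain (2).
\end{proof}

\section{Optimal presentations of Noetherian categories}

We call $g$ a \emph{proper divisor} of $f$ if $f=ugv$ where $u$ and $v$ are not both identities. In this section $\Ccal$ is \emph{Noetherian}: this relation is well-founded. A composite of non-identity arrows is then never an identity, since $uv=1$ would make $u$ and $1$ proper divisors of each other.

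\begin{definition}
For a non-identity arrow $f$, the space $\Fact(f)$ is the realization of the semi-simplicial set whose $p$-simplices are the sequences $(f_0,\dots,f_{p+1})$ of non-identity arrows with composite $f$. The $p+1$ face maps compose two adjacent arrows.
\end{definition}

In a poset, $\Fact(a<b)$ is the order complex of the open interval $(a,b)$.

Call a cellular category $X$ over $\Ccal$ \emph{reduced} if no generator of positive dimension has an identity as its weight. In this case the words of length $\geqslant2$ form a subcomplex $D[f]\subseteq X[f]$, which only involves generators whose weights are proper divisors of $f$. For $f$ not an identity, $X[f]$ is obtained from $D[f]$ by attaching one $(n-1)$-cell for each $n$-generator of weight $f$.

\begin{lemma}\label{lem:decomposable}
Let $X$ be reduced and let $f$ be a non-identity arrow. If $X[g]$ is contractible for all proper divisors $g$ of $f$, then $D[f]\simeq\Fact(f)$.
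\end{lemma}

\begin{proof}
Let $E_p$ be the disjoint union of the products $X[f_0]\times\dots\times X[f_{p+1}]$ over the $p$-simplices of $\Fact(f)$. Composition in $X$ makes $E$ a semi-simplicial space, with maps
\[\Fact(f)\leftarrow|E|\to D[f].\]
The first is a levelwise equivalence, hence an equivalence.

For the second, the cells of $E_p$ above a word of length $m$ are the ways of cutting it into $p+2$ non-empty words. As $p$ varies, they form a simplex $\Delta^{m-2}$ whose vertices are the $m-1$ gaps between letters. So the preimage in $|E|$ of the $k$-skeleton of $D[f]$ is obtained from the preimage of the $(k-1)$-skeleton by attaching $D^k\times\Delta^{m-2}$ along $S^{k-1}\times\Delta^{m-2}$, once for each word of degree $k$, where $m$ is its length. The map to $D[f]$ projects away the simplex. By the gluing lemma it is an equivalence over each skeleton, hence an equivalence.
\end{proof}

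\begin{theorem}\label{th:noeth}
Let $\Ccal$ be Noetherian, and let cardinals $c_n(f)$ be given for $n\geqslant1$ and $f$ a non-identity arrow. The following are equivalent:
\begin{enumerate}
\item $\Ccal$ has a cell presentation, with an arbitrary set of $0$-cells, which has $c_n(f)$ cells of dimension $n$ and weight $f$ for all $n$ and $f$.
\item $\Ccal$ has a reduced cellular resolution with these numbers of generators.
\item Each $\Fact(f)$ can be made contractible by attaching, successively for $n=1,2,\dots$, exactly $c_n(f)$ cells of dimension $n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1). As in Lemma \ref{lem:models}, we get a cellular category $X$ with a weak equivalence $X\to\Ccal$. It is surjective on objects, as $\Ccal$ has no non-identity isomorphisms. The objects and the generators of identity weight span a cellular subcategory $X'$, whose mapping spaces are exactly the components lying over identities. So $X'\to\Ob\Ccal$ is a weak equivalence between cofibrant objects. Its pushout along the cofibration $X'\to X$ is therefore a weak equivalence $X\to X''$. The category $X''$ is a reduced cellular resolution, whose generators are those of $X$ of non-identity weight. This gives (2).

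The property in (3) depends only on the homotopy type of $\Fact(f)$, since cell attachments can be transported along a homotopy equivalence. So (2) implies (3) by Lemma \ref{lem:decomposable}.

Assume (3). Choose a well-ordering of the non-identity arrows that extends proper divisibility, and attach generators to $\Ob\Ccal$ weight by weight. When we reach $f$, the fibers over its proper divisors are contractible, and $X[f]=D[f]\simeq\Fact(f)$. Transport the cell attachments of (3) to $X[f]$, make them cellular, and use them as attaching maps for generators of weight $f$. This makes $X[f]$ contractible. The only other fibers that change lie over arrows having $f$ as a proper divisor, and these come later. At the end we obtain (2).
\end{proof}

It remains to count the cells needed to make a space contractible.

\begin{notation}\label{not:delta}
For a finitely generated group $G$, let $\delta(G)$ be the least rank of the kernel of $\Zb^{(R)}\to(G*L)^{\ab}$, where $L$ ranges over free groups and $R$ over families that normally generate $G*L$. We have
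\begin{equation}\label{eq:delta}
\tor G^{\ab}\leqslant\delta(G)\leqslant\nr G-\rk G^{\ab}.
\end{equation}
For the upper bound, take $L$ trivial. For the lower bound, the preimage of the torsion subgroup is a free abelian group of the same rank as the kernel, and it surjects onto the torsion subgroup.
\end{notation}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
By Theorem \ref{th:noeth} we can treat each $Y=\Fact(f)$ separately. The case of empty $Y$ is clear, so assume $Y\neq\varnothing$ and put $G=G_f$.

\textbf{Lower bounds.} Let $Z$ be contractible and obtained from $Y$ by attaching $c_n$ cells of dimension $n-1$ for each $n$. Let $Z^k$ be the union of $Y$ and the cells of dimension $\leqslant k$. Since $Z^1$ is connected, $c_2\geqslant r-1$. We have $\pi_1Z^1=G*L$ with $L$ free, and the family $R$ of attaching maps of $2$-cells normally generates this group. Projecting to $G$ gives $c_3\geqslant\nr G$. The exact sequence of the pair $(Z^2,Z^1)$ gives
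\begin{equation}\label{eq:H2}
H_2(Z^2)\cong H_2\oplus\ker\big(\Zb^{(R)}\to(G*L)^{\ab}\big),
\end{equation}
as this kernel is free. The $3$-cells must kill $H_2(Z^2)$, so $c_4\geqslant\gen H_2+\delta(G)$.

For $n\geqslant5$, consider the cellular chain complex of $(Z,Y)$. Its homology is $H_{n-2}$ in degree $n-1$, and $H_{n-3}$ in degree $n-2$. So its cycles of degree $n-1$ have rank at least $\gen H_{n-2}$, and its boundaries of degree $n-2$ have rank at least $\tor H_{n-3}$. The sum of these two ranks is $c_n$.

\textbf{Constructions.} Choose $L$ and $R$ as in Notation \ref{not:delta}, with kernel of finite rank $\rho_2$. Attach $r-1+\rk L$ edges to get a connected space with fundamental group $G*L$, and then $2$-cells along $R$. The resulting space $Z^2$ is simply connected.

Suppose that $Z^k$ is $(k-1)$-connected, with $H_k(Z^k)=H_k\oplus\Zb^{\rho_k}$ and $H_j(Z^k)=H_j$ for $j>k$. For $k=2$ this holds by \eqref{eq:H2}. By the Hurewicz theorem we can attach $\gen H_k+\rho_k$ cells of dimension $k+1$ along a minimal generating set of $H_k(Z^k)$. The result $Z^{k+1}$ satisfies the same hypothesis, with $\rho_{k+1}=\gen H_k-\rk H_k=\tor H_k$. The union of the $Z^k$ is contractible. It has $c_1=0$ and $c_4=\gen H_2+\rho_2$, and it attains the lower bound for all $n\geqslant5$.

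Taking $L$ trivial and $R$ of size $\nr G$ attains the bounds for $n=2,3$. Taking $L,R$ with $\rho_2=\delta(G)$ attains the bound for $n=4$. If $\nr G=\gen G^{\ab}$, the two bounds in \eqref{eq:delta} coincide, so the first choice does both.
\end{proof}

The homology of $\Fact(f)$ can be read off from any resolution:

\begin{lemma}\label{lem:cd}
If $\Ccal$ is Noetherian and $\widetilde H_{n-2}(\Fact(f))\neq0$, then $\cd\Ccal\geqslant n$. Here $\widetilde H_{-1}(\varnothing)=\Zb$.
\end{lemma}

\begin{proof}
For a natural system $M$, let $Q(M)$ be the quotient of $M(f)$ by all the $umv$ with $u,v$ not both identities. The functor $Q$ is additive, so the homology of $Q(F)$ is the same for all projective resolutions $F$ of $\Zb$. Take $F=F(X)$ with $X$ a reduced cellular resolution. Then $Q(F_n)$ has a basis formed by the $n$-generators of weight $f$, and the formula for $\lambda$ identifies $Q(F)$ with the cellular chain complex of $(X[f],D[f])$, shifted by one. So $H_n(Q(F))=\widetilde H_{n-2}(\Fact(f))$ by Lemma \ref{lem:decomposable}.
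\end{proof}

\section{Examples and first applications}
\label{sec:examples}

\begin{example}
The monoid $\Nb^k$ has a coherent presentation with generators $a_1,\dots,a_k$, a commutation relation for each pair and a hexagon for each triple. This is Squier's theorem \cite{SOK} for the rules $a_ja_i\Rightarrow a_ia_j$, $i<j$. Its linearization is the beginning of the Koszul complex, which is free in degree $n$ on the sequences $T=(i_1>\dots>i_n)$, of weight $a_{i_1}\cdots a_{i_n}$, with
\[d[T]=\sum_{j=1}^n(-1)^{j-1}\big(a_{i_j}[T\setminus i_j]-[T\setminus i_j]a_{i_j}\big).\]
This is a resolution, being the tensor product of $k$ copies of the resolution for $\Nb$. By Theorem \ref{th:realize}, this one formula specifies all the higher boundary maps of a cell presentation of $\Nb^k$. In \cite[Section 6]{Henry} the boundary maps are worked out for $k\leqslant3$.
\end{example}

\begin{prop}\label{prop:artin}
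Let $M$ be the Artin monoid of a Coxeter system $(W,S)$ with $S$ finite. Then $M$ has a cell presentation, and a polygraphic resolution, with one $n$-cell for each $T\subseteq S$ such that $|T|=n$ and $W_T$ is finite. No cell presentation or polygraphic resolution of $M$ has fewer cells in any dimension.
\end{prop}

\begin{proof}
We use the following facts from \cite{BS}. The monoid $M$ is cancellative and graded by length, and the left divisors of any element form a finite lattice. A subset $T\subseteq S$ has a common right multiple exactly when $W_T$ is finite, and its least common multiple $\Delta_T$ then involves exactly the letters of $T$.

Let $f\neq1$, and let $T$ be the set of letters dividing $f$ on the left. By cancellativity, $\Fact(f)$ is the order complex of the lattice of left divisors of $f$ with $1$ and $f$ removed. By the crosscut theorem \cite[Theorem 10.8]{Bjorner}, it is homotopy equivalent to the simplicial complex of those $T'\subseteq T$ with $\Delta_{T'}\neq f$. This is a simplex if $f\neq\Delta_T$, and the boundary of a simplex, hence $S^{|T|-2}$, if $f=\Delta_T$. We conclude by Theorems \ref{th:optimal} and \ref{th:main}.
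\end{proof}

\begin{remark}
The cells of dimension $\leqslant3$ were found by Gaussent, Guiraud and Malbos \cite{GGM}, who propose extending their coherent presentation to a polygraphic resolution. We can take their cells in the construction above: for $|T|\leqslant3$ their cell makes $X[\Delta_T]$ simply connected, and hence contractible. The same indexing set is known to appear in a linear resolution \cite{SquierArtin} and in a model of the classifying space \cite{Ozornova}.

The presentations of Proposition \ref{prop:artin} cannot in general be obtained from critical branchings. For the monoid $\langle s,t\mid sts=tst\rangle$ we get two $1$-cells and one $2$-cell, whereas this monoid has no finite convergent rewrite system on $s$ and $t$ \cite{KN}.
\end{remark}

To complete the proof of Theorem \ref{th:range}, we use the theorem of Gerstenhaber and Rothaus \cite{GR}: a system of $m$ equations in $m$ unknowns over a finite group $G$, whose matrix of exponent sums has non-zero determinant, has a solution in a group containing $G$.

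\begin{lemma}\label{lem:GR}
If $G$ is a non-trivial finite group, then $\delta(G)\geqslant1$.
\end{lemma}

\begin{proof}
Suppose that $R$ normally generates $G*L$ and that $\Zb^{(R)}\to G^{\ab}\oplus L^{\ab}$ is injective. As $G^{\ab}$ is finite, the images of the elements of $R$ in $L^{\ab}$ are linearly independent. Take $g\neq1$ in $G$. It lies in the normal closure of finitely many $r_1,\dots,r_m\in R$. Choose $m$ basis elements of $L$ on which the matrix of exponent sums of the $r_i$ is non-singular, and send the other basis elements to $1$. A solution of the resulting system gives a homomorphism from $G*L$ which is injective on $G$ and kills every $r_i$. It then kills $g$, a contradiction.
\end{proof}

\begin{example}\label{ex:poset}
Let $K$ be a triangulation of the presentation complex of the binary icosahedral group
\[G=\langle s,t\mid s^3=(st)^2,\ t^5=(st)^2\rangle.\]
This group is perfect of order $120$, and $\chi(K)=1$, so $K$ is acyclic. Let $\Ccal$ be the poset of faces of $K$ with a least and a greatest element adjoined, and let $\tau$ be the arrow between these two. Then $\Fact(\tau)$ is the barycentric subdivision of $K$. By Theorem \ref{th:optimal} and Lemma \ref{lem:GR}, every cell presentation of $\Ccal$ has a $4$-cell of weight $\tau$. By Theorem \ref{th:noeth}, this remains true with an arbitrary set of $0$-cells.

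For every other non-identity arrow $f$, the space $\Fact(f)$ is a finite graph, possibly empty. So it can be made contractible with finitely many cells of dimension $\leqslant2$. Run the construction of Theorem \ref{th:noeth} for all these arrows, and omit $\tau$. We get a cellular category $X$ with finitely many generators, all of dimension $\leqslant3$. Its fibers are contractible, except for $X[\tau]\simeq K$, which is acyclic. By Corollary \ref{cor:acyclic}, $F(X)$ is a finite free resolution of $\Zb$ of length at most $3$.

In fact $\cd\Ccal=3$ by Lemma \ref{lem:cd}, as the interval below a triangle is a circle. Acyclic $2$-complexes are used in a similar way by Brady, Leary and Nucinkis \cite{BLN} for groups with torsion.
\end{example}

\section{Applications to rewrite systems}
\label{sec:rewriting}

We return to the presentations of \cite{Henry}. They come from a \emph{collapsing scheme} on the nerve $N\Ccal$. This is a partition of the non-degenerate simplices into critical, type I and type II simplices, with a bijection sending each type I simplex $x$ to a type II face $y=d_ix$. The index $i$ is required to be unique and inner. The relation that puts the other type II faces of $x$ below $y$ is required to be well-founded.

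By \cite[Section 3]{Henry}, $N\Ccal$ is then the union of simplicial subsets $N^{(n)}$, which form a cell presentation. Here $N^{(n)}$ is obtained from $N^{(n-1)}$ by filling inner horns with the type I simplices of dimension $n$, and then attaching the critical $n$-simplices. A convergent rewrite system gives an explicit scheme, due to Brown \cite[Section 4]{Henry}.

Let $B$ be the normalized bar complex. It is free on the non-degenerate simplices $x=(\omega_0,\dots,\omega_{n-1})$, with degenerate ones counted as $0$, and
\[\partial[x]=\omega_0[d_0x]+\sum_{0<i<n}(-1)^i[d_ix]+(-1)^n[d_nx]\,\omega_{n-1}.\]
Define a morphism $\rho$ from $B_n$ to the free natural system on the critical $n$-simplices by well-founded recursion:
\[\rho[y]=\begin{cases}[y]&\text{if $y$ is critical,}\\0&\text{if $y$ is of type I,}\\\rho\big([y]-(-1)^i\partial[x]\big)&\text{if $y=d_ix$ is of type II, paired with $x$.}\end{cases}\]
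The term $[y]$ cancels in the last line, so the recursion terminates. This is the familiar recursion of algebraic Morse theory \cite{Skoldberg}. The next proposition shows that it loses no homotopical information from dimension $4$ on.

\begin{prop}\label{prop:boundary}
The cell presentation $(N^{(n)})$ is equivalent to a cellular resolution $X$, generated by the critical simplices, whose linearization has differential $d[c]=\rho(\partial[c])$. For $n\geqslant4$, the boundary map of a critical $n$-simplex $c$ is the unique homotopy class of maps $S^{n-2}\to X_{n-1}[\bar c]$ that corresponds to $\rho(\partial[c])$ under Theorem \ref{th:realize}$(2)$.
\end{prop}

\begin{proof}
The category $\Cf N\Ccal$ is cellular, with one generator $I^{n-1}$ for each non-degenerate $n$-simplex $x$. For $0<i<n$, the face $t_i=0$ of this cube is $d_ix$, and the face $t_i=1$ is the composite of the restrictions $x_{0\dots i}$ and $x_{i\dots n}$. So the cellular boundary of $x$ is
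\[\sum_{0<i<n}(-1)^{i-1}\big(x_{0\dots i}\,x_{i\dots n}-d_ix\big),\]
where a degenerate edge is an identity and the other degenerate simplices are $0$. Applying $\lambda$ gives $F(\Cf N\Ccal)=B$.

We build $X$ together with a cellular functor $p:\Cf N\Ccal\to X$, by following the attachments. For a critical simplex, we attach a generator to $X$ along the image under $p$ of its attaching map. Filling an inner horn with a simplex $x$ amounts to attaching $I^{n-1}$ along the open box formed by all its faces except $t_i=0$. In this case we leave $X$ unchanged, and extend $p$ by retracting the cube onto the box. Both steps preserve the property that $p$ is a weak equivalence, so $p$ restricts to weak equivalences $\Cf N^{(n)}\to X_n$.

The chain map $F(p)$ fixes the critical simplices. It kills each type I simplex $x$, because $p$ sends its cube into the $(n-2)$-skeleton. It therefore also kills $\partial[x]$, which is the third rule defining $\rho$. So $F(p)=\rho$, and $d[c]=d\rho[c]=\rho(\partial[c])$. The last claim is Theorem \ref{th:realize}(2).
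\end{proof}

\section{Applications to finiteness and dimension}
\label{sec:finite}

A category has \emph{finite derivation type} if it has a finite coherent presentation \cite{SOK}. It is of type $\FDT_n$ if it has a polygraphic resolution with finitely many generators in each dimension $\leqslant n$. It is of type $\FP_n$ if $\Zb$ has a free resolution which is finitely generated in each degree $\leqslant n$. Guiraud and Malbos \cite{GM} show that $\FDT_n$ implies $\FP_n$. We obtain a converse, and an $\infty$-categorical meaning for $\FDT_n$.

\begin{cor}
Let $\Ccal$ be a category with finitely many objects, and let $3\leqslant n\leqslant\infty$. The following are equivalent:
\begin{enumerate}
\item $\Ccal$ has a cell presentation with finitely many cells in each dimension $\leqslant n$.
\item $\Ccal$ is of type $\FDT_n$.
\item $\Ccal$ has finite derivation type and is of type $\FP_n$.
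\end{enumerate}
Moreover, $\Ccal$ has a finite cell presentation if and only if it has finite derivation type and $\Zb$ has a free resolution with finitely many generators in total.
\end{cor}

\begin{proof}
Theorem \ref{th:main} gives $(1)\Leftrightarrow(2)\Rightarrow(3)$, and the direct implication in the last sentence. The converse implications follow from Proposition \ref{prop:stable}.
\end{proof}

Let $\dim\Ccal\in\Nb\cup\{\infty\}$ be the least dimension of a cell presentation of $\Ccal$, with an arbitrary set of $0$-cells.

\begin{cor}\label{cor:dim}
For every category, $\cd\Ccal\leqslant\dim\Ccal\leqslant\max(4,\cd\Ccal)$. If $\Ccal$ is Noetherian, then either $\dim\Ccal=\cd\Ccal$, or $\cd\Ccal=3$ and $\dim\Ccal=4$. The latter case occurs for a finite poset.
\end{cor}

\begin{proof}
Equivalent categories have equivalent categories of natural systems, so the first inequality follows from Theorem \ref{th:main}. If $\cd\Ccal\leqslant n$ with $n\geqslant4$, the Eilenberg swindle \cite[Section VIII.2]{BrownBook} gives a free resolution of length at most $n$. Proposition \ref{prop:stable} then gives $\dim\Ccal\leqslant n$. The last claim is Example \ref{ex:poset}.

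It remains to treat a Noetherian category with $\cd\Ccal=n\leqslant2$. We show that the construction of Theorem \ref{th:noeth} only needs generators of dimension $\leqslant n$. Suppose that this holds before the weight $f$. Sort the words of $D[f]$ by their first letter $c$ and the weight $v$ of the remaining word. This builds $D[f]$ by attaching spaces $D^{|c|}\times X[v]$ along $S^{|c|-1}\times X[v]$, in order of increasing $|c|$. Each $X[v]$ is contractible and $|c|\leqslant1$, so $D[f]$ is homotopy equivalent to a graph. By Lemmas \ref{lem:decomposable} and \ref{lem:cd}, its reduced homology vanishes in degrees $\geqslant n-1$. So this graph is a forest if $n=2$, is empty or a tree if $n=1$, and is a tree if $n=0$. In each case cells of dimension $\leqslant n-1$ suffice to make it contractible.
\end{proof}

\begin{remark}
Without the Noetherian hypothesis, equality can also fail when $\cd\Ccal$ is $1$ or $2$. For a group, $\cd$ is the usual cohomological dimension, and a cell presentation gives a classifying space of the same dimension. The group $\Zb$ has $\cd=1$, but it is not a free category, so its dimension is at least $2$. The recently announced counterexample to the Eilenberg--Ganea conjecture \cite{OpenAI} gives a gap for $\cd=2$. We do not know whether a category with $\cd\Ccal\leqslant2$ can have $\dim\Ccal=4$. By Corollary \ref{cor:dim}, such a category could not be Noetherian.
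\end{remark}

\end{document}
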